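\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\DeclareMathOperator{\RC}{RatCurves}
\DeclareMathOperator{\Chow}{Chow}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\step}[1]{\par\medskip\par\noindent\textit{#1}}

\title[Fano 5-folds with nef tangent bundles via Hodge theory]{Fano 5-folds with nef tangent bundles:\\ a short proof via Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
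We give a short cohomological proof of Kanemitsu's theorem, which establishes the Campana-Peternell conjecture in dimension five.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of S.~Mori \cite{Mor}, ampleness of the tangent bundle characterizes projective space. F.~Campana and T.~Peternell proposed the following analogue for nefness.

\begin{conjecture}[\cite{CP}]\label{CP}
If the tangent bundle of a Fano manifold is nef, then the manifold is rational homogeneous.
\end{conjecture}

Following \cite{MOSWW}, we use the name \emph{CP manifold} for a manifold satisfying the hypothesis of the conjecture. This note gives a simpler proof of a theorem of A.~Kanemitsu:

\begin{theorem}[{\cite[Theorem~0.2]{Ka}}]\label{CP5}
Every CP manifold of dimension five is rational homogeneous.
\end{theorem}

Before \cite{Ka}, K.~Watanabe had settled the case of Picard number at least two \cite{W2}. In Picard number one, the results of \cite{CMSB,Mi,Mok,Hw} covered every value of the pseudoindex except four. The content of Kanemitsu's theorem is that this last case does not occur. We start from the same reduction (Theorem~\ref{known}) and replace the whole of the subsequent argument.

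Let $\pi\colon U\to V$ be a family of minimal rational curves on such a $5$-fold $X$. Its evaluation morphism $e\colon U\to X$ is a smooth family of surfaces. Kanemitsu determines these surfaces by using the isotriviality theorem of Oguiso and Viehweg \cite{OV}, the classification of extremal contractions with fibers of dimension at most one, and a contraction theorem which he proves for manifolds with two smooth $\bP^1$-fibrations. He then excludes the resulting cases with the help of the characterization of complete flag manifolds \cite{OSWW}.

We show that there is no need to determine the surfaces, because the two fibrations are already incompatible in the cohomology ring of $U$.

\begin{theorem}\label{nofam}
Let $X$ be a simply connected projective manifold with $\dim X=5$ and $b_2(X)=1$. Then there is no diagram of projective manifolds
\[
\begin{CD}
U @>e>> X\\
@V\pi VV\\
V
\end{CD}
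\]
such that
\begin{enumerate}
\item $\pi$ is a smooth $\bP^1$-fibration;
\item $e$ is smooth, and its fibers are connected surfaces;
\item $e(\pi^{-1}(\Gamma))$ is a surface for every irreducible curve $\Gamma\subset V$.
\end{enumerate}
\end{theorem}

The proof uses the Leray-Hirsch theorem and classical Hodge theory. It involves no extremal contraction, no classification theorem, and no Chern class of a tangent bundle.

\medskip
The paper is arranged as follows. Section~\ref{pre} states the results that we quote. In Section~\ref{coh}, we describe $H^*(U)$ as a free module over $H^*(V)$ and over $H^*(X)$. In Section~\ref{betti}, we compare the two descriptions and obtain $b_4(X)=1$ and $b_3(X)=0$. In Section~\ref{pf}, we deduce $b_2(V)=b_4(V)=2$, and find that the Hodge index inequality on $V$ would then read $5^2\geq 14\cdot 2$.

\medskip
Several of the tools have been applied to this problem before. Deligne's theorem on invariant cycles and a comparison of Betti numbers along two fibrations both appear in \cite{Ka}. For pseudoindex three, the condition $b_4(X)=1$ was a hypothesis in \cite{Mok} and was removed in \cite{Hw}; intersection numbers on manifolds with two $\bP^1$-fibrations are studied in \cite{MOS,W1}. The involution $\sigma$ of Section~\ref{coh} is the classical reflection attached to a $\bP^1$-fibration (cf.\ \cite{BGG}).

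Two recent preprints apply this involution to universal families of rational curves. The preprint \cite{OAI} treats Conjecture~\ref{CP} in dimension six. In pseudoindex four it combines Kanemitsu's structure theorem with hard Lefschetz and intersection theory. T.~Jiang and J.~Li \cite{JL} have announced a proof of the conjecture in all dimensions, which takes more than 130 pages and uses quantum cohomology and computer calculations. The two module structures and the ampleness of the class $s$ in Section~\ref{coh} are also found in \cite[Section~1]{JL}. For CP manifolds, the conclusion of Proposition~\ref{b3} is a special case of \cite[Theorem~2.1]{JL}, proved there by means of chains of curves. Our proof uses no result of \cite{Ka}, \cite{OAI} or \cite{JL}.

\begin{convention}
Manifolds are connected and defined over $\bC$, and cohomology has real coefficients. By a \emph{smooth $\bP^1$-fibration} we mean a smooth morphism all of whose fibers are projective lines.
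\end{convention}

\section{Preliminaries}\label{pre}

For a Fano manifold $X$, we write $\rho_X$ for the Picard number and $i_X$ for the \emph{pseudoindex}, the least value of $-K_X.C$ on rational curves $C\subset X$. Recall that $X$ is simply connected (see \cite[Chapters~4 and~5]{De}), and that $b_2(X)=\rho_X$ by Kodaira vanishing.

\begin{theorem}[{\cite[Theorem~1.2 and Corollary~5.2]{W2}}]\label{known}
A CP $5$-fold $X$ which is not rational homogeneous has $\rho_X=1$ and $i_X=4$.
\end{theorem}

For $\rho_X=1$, the other possible values $i_X=6$, $5$ and $3$ give respectively $\bP^5$ \cite{CMSB}, the quadric $\bQ^5$ \cite{Mi,DH}, and the homogeneous contact manifold of type $G_2$ \cite{Mok,Hw}.

\subsection*{Minimal rational curves}
Let $\RC^n(X)$ be the normalization of the locus of irreducible reduced rational curves in $\Chow(X)$. On a CP manifold every rational curve is free, and the curves of degree $i_X$ cannot break. Deformation theory then gives the following standard statement.

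\begin{proposition}[{\cite[II.1.2, II.2.12, II.2.14, II.2.15, II.3.5.3]{K}, \cite[Proposition~2.10]{MOSWW}}]\label{fam}
Let $X$ be a CP manifold, and let $V$ be an irreducible component of $\RC^n(X)$ whose members have anticanonical degree $i_X$. Then $V$ is a projective manifold, the universal family $\pi\colon U\to V$ is a smooth $\bP^1$-fibration, and the evaluation morphism $e\colon U\to X$ is smooth of relative dimension $i_X-2$.
\end{proposition}

\subsection*{Hodge theory}
Let $M$ be a projective manifold of dimension $n$ with an ample class $\ell$. We use the following facts \cite[I, Chapter~6]{Vo}.
\begin{itemize}
\item \emph{Hard Lefschetz.} The map $\ell^{n-j}\colon H^j(M)\to H^{2n-j}(M)$ is bijective for $j\leq n$. Hence $\ell\colon H^j(M)\to H^{j+2}(M)$ is injective for $j\leq n-1$ and surjective for $j\geq n-1$.
\item \emph{Hodge-Riemann relation.} If $n\geq4$ and $\alpha\neq0$ is a real $(2,2)$-class with $\ell^{n-3}\alpha=0$, then $\int_M\ell^{n-4}\alpha^2>0$.
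\item \emph{Hodge index inequality.} If $n\geq 2$ and $w$ is a real $(1,1)$-class, then
$(\int_M\ell^{n-1}w)^2\geq\int_M\ell^n\cdot\int_M\ell^{n-2}w^2$.
\end{itemize}

\begin{theorem}[Deligne, Leray-Hirsch]\label{LH}
Let $e\colon U\to X$ be a smooth morphism of projective manifolds, with $X$ simply connected, and let $F$ be a fiber. Then $H^*(U)\to H^*(F)$ is surjective. Any homogeneous classes on $U$ which restrict to a basis of $H^*(F)$ form a basis of $H^*(U)$ as an $H^*(X)$-module.
\end{theorem}

Indeed, the Leray spectral sequence of $e$ degenerates at $E_2$ by \cite{Del} (see also \cite[II, Chapter~4]{Vo}), and the monodromy is trivial. This gives the first assertion. The second is the Leray-Hirsch theorem.

\section{Cohomology of the universal family}\label{coh}

From here until the end of the proof of Theorem~\ref{nofam}, we suppose that $X$ is as in that theorem and that a diagram with properties (1)--(3) exists. Thus $\dim U=7$ and $\dim V=6$. We fix an $e$-fiber $F$.

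\begin{notation}
The $\pi$-fibers are numerically equivalent, so by (3) none of them is contracted by $e$. Let $h\in H^2(X)$ be the rational ample class such that $x=e^*h$ has degree one on the $\pi$-fibers. The Leray-Hirsch theorem for $\pi$ gives
\begin{equation}\label{dec}
H^*(U)=H^*(V)\oplus H^*(V)\,x,\qquad \pi_*(u+vx)=v.
\end{equation}
We regard both $H^*(V)$ and $H^*(X)$ as subrings of $H^*(U)$. Define $s\in H^2(V)$, $p\in H^4(V)$ and $y\in H^2(U)$ by
\[
x^2=sx-p,\qquad y=s-x.
\]
Then $p=xy$ and $y^2=sy-p$. Hence there is a ring involution $\sigma$ of $H^*(U)$ which fixes $H^*(V)$ pointwise and exchanges $x$ and $y$. We write $(x)$ for the ideal $xH^*(U)$.
\end{notation}

\begin{lemma}\label{ample}
The class $s$ is ample on $V$, and $y|_F=s|_F$ is ample on $F$. In particular, $\int_Ux^5y^2=\int_Ux^5s^2>0$.
\end{lemma}

\begin{proof}
Let $H$ be a very ample divisor on $X$. For general $H_1,H_2\in|H|$, the effective divisors $\pi_*[e^{-1}(H_1\cap H_2)]$ are linearly equivalent, and their class is a positive multiple of $\pi_*(x^2)=s$. They have no common point, since any given curve in $X$ misses a general $H_1\cap H_2$. Their degree on an irreducible curve $\Gamma\subset V$ is $(e^*H)^2.\pi^{-1}(\Gamma)$, which is positive by (3). Therefore $s$ is ample.

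The morphism $\pi|_F$ is finite because $F$ contains no $\pi$-fiber, so $s|_F$ is ample. Finally, $x|_F=0$, and $x^5$ is a positive multiple of the class of $F$.
\end{proof}

Repeated use of $x^2=sx-p$ gives
\begin{align}
x^3&=(s^2-p)\,x-sp,\label{x3}\\
x^5&=(s^4-3s^2p+p^2)\,x-p(s^3-2sp),\label{x5}\\
x^6&=(s^5-4s^3p+3sp^2)\,x-p(s^4-3s^2p+p^2).\notag
\end{align}
Since $h^6=0$, we have
\begin{equation}\label{rel}
s^5-4s^3p+3sp^2=0,\qquad p(s^4-3s^2p+p^2)=0.
\end{equation}
Set $a_i=\int_Vs^{6-2i}p^i$ for $0\leq i\leq3$. Then \eqref{rel} implies
\begin{equation}\label{lin}
a_0-4a_1+3a_2=0,\qquad a_1-3a_2+a_3=0,
\end{equation}
while Lemma~\ref{ample} and \eqref{x5} imply
\begin{equation}\label{pos}
a_0>0,\qquad a_0-3a_1+a_2=\int_Ux^5s^2>0.
\end{equation}

We now turn to the module structure over $H^*(X)$.

\begin{lemma}\label{ideal}
Let $\xi\in H^4(U)$ be a class with $\xi|_F=0$.
\begin{enumerate}
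\item[(i)] We have $\xi^2\in(x)$.
\item[(ii)] If $y\xi\in(x)$, then $\xi\in(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a basis of $H^1(F)$ to classes $\eta_1,\dots,\eta_m\in H^1(U)$. By hard Lefschetz on $F$, the classes $1$, $\eta_i$, $y$, $y\eta_i$ have linearly independent restrictions to $F$. By Theorem~\ref{LH}, they are part of a homogeneous basis of $H^*(U)$ over $H^*(X)$. A class lies in $(x)$ if and only if all its coefficients in this basis are divisible by $h$.

Expand $\xi$ in this basis. Since $\xi|_F=0$, $H^1(X)=0$ and $H^2(X)=\bR h$, we obtain
\[
\xi\equiv\delta+\sum_i\gamma_i\eta_i \pmod{x},
\qquad \delta\in H^4(X),\quad\gamma_i\in H^3(X).
\]
The product of any two of the classes $\delta,\gamma_i$ has degree at least six, so it is divisible by $h$ by hard Lefschetz on $X$. This proves (i).

Moreover, $y\xi\equiv\delta\, y+\sum_i\gamma_i\,(y\eta_i) \pmod x$. If $y\xi\in(x)$, then the coefficients $\delta$ and $\gamma_i$ are divisible by $h$. This proves (ii).
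\end{proof}

\section{Betti numbers of $X$}\label{betti}

\begin{proposition}\label{b4}
We have $b_4(X)=1$.
\end{proposition}

\begin{proof}
Let $P=\{\alpha\in H^4(X)\mid h^2\alpha=0\}$. The Lefschetz decomposition is $H^4(X)=\bR h^2\oplus P$, so we must show that $P=0$.

\step{Step 1. Two identities.}
Given $\alpha\in P$, write $\alpha=u+vx$ as in \eqref{dec}, and set $\beta=u+sv\in H^4(V)$. Then
\[
x\alpha=\beta x-pv,\qquad 0=x^2\alpha=(s\beta-pv)\,x-p\beta.
\]
Thus $s\beta=pv$. Since $y=s-x$, it follows that
\begin{equation}\label{key}
y\beta=-x\alpha,\qquad \sigma(\alpha)=\beta-vx.
\end{equation}
Define a real number $k=k(\alpha)$ by $\beta|_F=k\,y^2|_F$. It depends linearly on $\alpha$.

\step{Step 2. The linear form $k\colon P\to\bR$ is injective.}
Suppose that $k(\alpha)=0$. Then $\beta|_F=0$, and $y\beta\in(x)$ by \eqref{key}. By Lemma~\ref{ideal}~(ii), there are $z\in H^2(V)$ and $\lambda\in\bR$ with
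\[
\beta=x(z+\lambda x)=(z+\lambda s)\,x-\lambda p.
\]
As $\beta\in H^4(V)$, this forces $\beta=-\lambda p=-\lambda xy$. Hence $x\alpha=\lambda xy^2$ by \eqref{key}. Multiplying by $x^4$, we get $\lambda x^5y^2=0$, so $\lambda=0$ by Lemma~\ref{ample}. Therefore $h\alpha=0$, and $\alpha=0$ by hard Lefschetz.

\step{Step 3. Conclusion.}
Suppose that $0\neq\alpha\in P$. By Step~2, $k=k(\alpha)\neq0$ and $\dim P=1$. Since $P$ is a real Hodge substructure of $H^4(X)$, the class $\alpha$ has type $(2,2)$. Now $H^8(X)=\bR h^4$, so the Hodge-Riemann relation gives
\[
\alpha^2=qx^4\quad\text{with } q>0.
\]
Applying $\sigma$ and using \eqref{key}, we obtain $\beta^2\equiv qy^4 \pmod x$. Since also $y\beta\equiv0\pmod x$, we have
\[
(\beta-ky^2)^2\equiv(q+k^2)\,y^4\pmod x.
\]
The left-hand side lies in $(x)$ by Lemma~\ref{ideal}~(i), and $q+k^2>0$. Hence $y^4\in(x)$. Because $x^2\alpha=0$, this implies
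\[
y^5\beta=-y^4x\alpha=0.
\]
Applying $\sigma$ again, we get $x^5\beta=0$. But $\int_Ux^5\beta=k\int_Ux^5y^2\neq0$, a contradiction.
\end{proof}

\begin{proposition}\label{b3}
We have $b_3(X)=0$.
\end{proposition}

\begin{proof}
Suppose that $0\neq\gamma\in H^3(X)$. By hard Lefschetz and Poincar\'e duality, there is a class $\gamma'\in H^3(X)$ with $h^2\gamma\gamma'\neq0$. Since $b_6(X)=b_4(X)=1$, we may rescale $\gamma'$ so that $\gamma\gamma'=h^3$.

Write $\gamma=u+vx$ and $\gamma'=u'+v'x$ with $u,u'\in H^3(V)$ and $v,v'\in H^1(V)$. Comparing the coefficients of $x$ in $\gamma\gamma'$ and in \eqref{x3}, we find
\[
s^2-p=uv'+vu'+svv'.
\]
Each term of the cube of the right-hand side has six factors taken from the four classes $u,u',v,v'$. These have odd degree, so each term vanishes. Thus $(s^2-p)^3=0$, that is,
\[
a_0-3a_1+3a_2-a_3=0.
\]
Together with \eqref{lin}, this gives $(a_0,a_1,a_2,a_3)=t\,(6,3,2,3)$ for some $t\in\bR$. The inequalities \eqref{pos} become $6t>0$ and $-t>0$, which is absurd.
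\end{proof}

\section{Proof of Theorem~\ref{CP5}}\label{pf}

\begin{proof}[Proof of Theorem~\ref{nofam}]
We keep the notation of Section~\ref{coh}.

\step{Step 1. The class $p$ is divisible by $s$.}
By \eqref{dec} and Theorem~\ref{LH},
\[
b_j(V)+b_{j-2}(V)=b_j(U)=\sum_ib_i(X)\,b_{j-i}(F).
\]
By Propositions~\ref{b4} and~\ref{b3}, we have $b_2(X)=b_4(X)=b_6(X)=1$ and $b_1(X)=b_3(X)=0$. Taking $j=2,4,6$ in turn, we obtain
\[
b_2(V)=b_2(F),\qquad b_4(V)=2,\qquad b_6(V)=b_2(F)+b_5(X)\,b_1(F).
\]

We claim that $b_2(F)\geq2$. If $b_1(F)=0$, this is the inequality $b_6(V)\geq b_4(V)$, which holds by hard Lefschetz on the $6$-fold $V$. If $b_1(F)\neq0$, take a nonzero holomorphic $1$-form $\omega$ on $F$. The class of $\sqrt{-1}\,\omega\wedge\overline{\omega}$ has square zero and has positive intersection with an ample class. These two classes are therefore linearly independent, and the claim follows.

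Consequently, the injective map $s\colon H^2(V)\to H^4(V)$ is bijective, and $p=sw$ for some $w\in H^2(V)$. Since $p=xy$ has type $(2,2)$, injectivity also shows that $w$ has type $(1,1)$.

\step{Step 2. The Hodge index inequality.}
We now have $a_i=\int_Vs^{6-i}w^i$. Multiplying the first relation of \eqref{rel} by $w$, we get
\[
a_1-4a_2+3a_3=0.
\]
Together with \eqref{lin}, this gives
\[
(a_0,a_1,a_2,a_3)=t\,(14,5,2,1),
\]
where $t>0$ by \eqref{pos}. The Hodge index inequality for $s$ and $w$ says that $a_1^2\geq a_0a_2$, that is, $25\geq28$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CP5}]
Suppose that a CP $5$-fold $X$ is not rational homogeneous. It is simply connected, and Theorem~\ref{known} gives $b_2(X)=1$ and $i_X=4$. Take $\pi\colon U\to V$ and $e\colon U\to X$ as in Proposition~\ref{fam}. Then $\pi$ is a smooth $\bP^1$-fibration and $e$ is smooth of relative dimension two.

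The finite part of the Stein factorization of $e$ is an \'etale cover of $X$, so the fibers of $e$ are connected. The map $V\to\Chow(X)$ has finite fibers, so every irreducible curve $\Gamma\subset V$ parametrizes infinitely many distinct curves of $X$. Hence $e(\pi^{-1}(\Gamma))$ is a surface. The diagram thus has properties (1)--(3), contrary to Theorem~\ref{nofam}.
\end{proof}

\end{document}
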